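\documentclass[11pt,reqno]{amsart}

\allowdisplaybreaks
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\p}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
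\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stable Stationary Harmonic Maps into Symmetric Spaces]{Partial Regularity of Stable Stationary Harmonic Maps into Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed locally symmetric space. We show that all stable stationary harmonic maps into $N$ have singular set of Hausdorff codimension at least four if and only if $\pi_2(N)=0$. This extends a theorem of Krantz for compact Lie groups. The main new case is that of the quaternionic Grassmannians of arbitrary rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How large the singular set of a harmonic map can be depends on the target. For energy minimizers, Schoen and Uhlenbeck \cite{SU82} proved that it always has codimension at least three, and that the bound improves if the target carries no minimizing cones of low dimension. They ruled out such cones for spheres in \cite{SU84}. Xin \cite{Xin89} and Okayasu \cite{Oka94} did so for a number of other homogeneous targets.

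The same program makes sense for stable stationary maps. It was begun by Hong and Wang \cite{HW99}, and Hsu \cite{Hsu05} showed that dimension reduction is available whenever the target has no stable harmonic two-sphere. For round spheres, the bounds of Lin and Wang \cite{LW06} were recently made optimal by Li \cite{Li26}. For compact Lie groups with bi-invariant metric, Krantz obtained the sharp codimension four, first for most simple groups \cite{Kra26a} and then for all compact groups \cite{Kra26b}.

Spheres and Lie groups are symmetric spaces. As pointed out in \cite{Kra26a}, codimension four cannot hold for every symmetric space. We determine exactly when it does.

\begin{theorem}\label{mainthm}
Let $N$ be a closed connected locally symmetric space.
\begin{enumerate}
\item If $\pi_2(N)=0$, then the singular set of every stable stationary harmonic map from a Riemannian manifold into $N$ has Hausdorff codimension at least four.
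\item If $\pi_2(N)\neq0$, then in every dimension $m\geq3$ there is an energy minimizing map into $N$ whose singular set has codimension three.
\end{enumerate}
\end{theorem}

Every Lie group has $\pi_2=0$, so (1) contains the main theorem of \cite{Kra26b}. Part (2) is a standard topological observation. Part (1) is false for general metrics, already on $S^3$ (Remark \ref{cylinder}). It follows from a spectral gap which is independent of the target.

\begin{theorem}\label{gapthm}
Let $N$ be a closed connected locally symmetric space with $\pi_2(N)=0$. Let $\phi:S^2\to N$ be a nonconstant harmonic map from the unit sphere. Then the lowest eigenvalue of the Jacobi operator of $\phi$ is at most $-\frac12$.
\end{theorem}

Burstall, Rawnsley and Salamon \cite{BRS87,BR90} showed that this eigenvalue is negative. To exclude the cone over $\phi$ one needs it to be less than $-\frac14$.

Combining Theorem \ref{gapthm} with the min-max theory of Karpukhin and Stern \cite{KS24} gives an existence result.

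\begin{corollary}\label{existence}
Let $N$ be a symmetric space of compact type with $\pi_2(N)=0$. Then every closed Riemannian three-manifold admits a smooth nonconstant harmonic map into $N$.
\end{corollary}

For three targets we can go past codimension four.

\begin{theorem}\label{higherthm}
The singular set of a stable stationary harmonic map has codimension at least five if the target is $\BH P^2$ or $\mathrm E_6/\mathrm F_4$, and at least six if the target is the Cayley plane $\BO P^2$. For $\BH P^2$ this is sharp.
\end{theorem}

We do not find the best codimension for every individual target. For instance, for a quaternionic Grassmannian other than $\BH P^1$ and $\BH P^2$ it is either four or five, and we do not decide which. Nor do we claim that the constant in Theorem \ref{gapthm} is optimal.

The proof of Theorem \ref{gapthm} reduces to irreducible targets, and the Lie groups are covered by \cite{Kra26b}. For spheres and the two exceptional spaces we average the second variation over gradient fields, as in Howard and Wei \cite{HW86} and Ohnita \cite{Ohn86}. We first correct these fields by Killing fields, an idea which we take from Li's work on spheres \cite{Li26}. Codimension four for spheres is of course known, and for minimizers into spaces of small dimension this part may overlap with \cite{Xin89,Oka94}. For $\SU(2n)/\Sp(n)$ we adapt the method of \cite{BR90,Kra26b} and use a holomorphic line bundle of maximal degree.

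Neither method handles the Grassmannians $\Gr_p(\BH^n)$ for large $n$. Averaging gives the bound $-2/n$, which suffices only for $n\leq7$. The coroot field of \cite{Kra26b} lies in the isotropy algebra, so it is not tangent to the target. Our variations are built instead from the Fourier coefficients of Uhlenbeck's extended solution \cite{Uhl89}, based at a point $w\in S^2$. These coefficients give sections of the two tautological bundles which vanish at $w$ and have equal pointwise norms. We multiply them in two ways and divide out the double zero at $w$. Each of the resulting two second variations contains a term of unknown sign, but these terms cancel in the sum. This argument is the main contribution of the paper, and it occupies Sections \ref{fouriersection}--\ref{failsection}.

\section{Harmonic Map Basics}

Let $M$ be a Riemannian manifold and let $N\subset\BR^k$ be a closed submanifold. We consider maps $u\in W^{1,2}_{\mathrm{loc}}(M,\BR^k)$ with values in $N$ almost everywhere, and the energy $\frac12\int|du|^2$. The singular set $\Sing(u)$ consists of the points which have no neighborhood on which $u$ is smooth.

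\begin{definition}[Stable Stationary Harmonic Map]
The map $u$ is weakly harmonic if it is critical for compactly supported variations in the target. It is stationary if it is also critical for compactly supported reparametrizations of $M$. It is stable if
\begin{align}
I(X)=\int_M|\nabla X|^2-\sum_i\la R^N(X,du(e_i))du(e_i),X\ra\geq0
\end{align}
for all compactly supported sections $X$ of $u^*TN$ of class $W^{1,2}\cap L^\infty$. Here $(e_i)$ is an orthonormal frame of $M$.
\end{definition}

Energy minimizers are stable and stationary. Throughout, $S^d$ is the unit sphere and $\Delta=\operatorname{div}\nabla$.

\begin{definition}[Lowest Eigenvalue]
For a smooth harmonic map $\phi:S^d\to N$, let $\mu(\phi)$ be the lowest eigenvalue of the Jacobi operator. It is the largest number such that
\begin{align}
I(X)\geq\mu(\phi)\int_{S^d}|X|^2\label{rayleigh}
\end{align}
for all $W^{1,2}$ sections $X$ of $\phi^*TN$.
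\end{definition}

The number $\mu(\phi)$ does not change if the metric of $N$ is multiplied by a constant. We extend $I$ to a Hermitian form, so that \eqref{rayleigh} also holds for sections of $\phi^*TN\otimes\BC$.

\section{The Cone Stability Inequality and Dimension Reduction}

\begin{definition}[Cone Stable Map]
A smooth harmonic map $\phi:S^d\to N$, $d\geq2$, is cone stable if $x\mapsto\phi(x/|x|)$ is stable on $\BR^{d+1}$.
\end{definition}

We will use three known results. The first goes back to \cite{SU84}; a proof for arbitrary targets is in \cite[Section 5]{Kra26a}.

\begin{proposition}[Cone Stability Inequality]\label{coneprop}
If $\phi:S^d\to N$ is cone stable, then $\mu(\phi)\geq-(d-1)^2/4$.
\end{proposition}

\begin{theorem}[Hsu \cite{Hsu05}]\label{hsu}
Let $\ell\geq2$. Assume that every stable harmonic map $S^2\to N$ is constant, and that every cone stable map $S^d\to N$ with $2\leq d\leq\ell$ is constant. Then the singular set of every stable stationary harmonic map into $N$ has Hausdorff codimension at least $\ell+2$.
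\end{theorem}

\begin{theorem}[Krantz \cite{Kra26b}]\label{groupthm}
If $G$ is a compact simple Lie group with bi-invariant metric and $\phi:S^2\to G$ is a nonconstant harmonic map, then $\mu(\phi)\leq-1$.
\end{theorem}

Indeed, the proof of \cite[Proposition 10.1]{Kra26b} exhibits a field $\sigma$ with $|\sigma|^2\equiv2$ and $I(\sigma)\leq-8\pi$.

\section{Symmetric Space Preliminaries}

We refer to \cite{Hel78} and \cite{BR90} for the facts in this section. Let $G$ be a simply connected compact simple Lie group and let $N=G/K$ be a simply connected symmetric space. Then $\pi_2(N)\cong\pi_1(K)$, and Cartan's classification gives the following list.

\begin{proposition}\label{list}
A simply connected irreducible symmetric space of compact type with $\pi_2=0$ is a simple Lie group or one of
\begin{align*}
S^n\ (n\geq4),\qquad \BO P^2=\mathrm F_4/\Spin(9),\qquad \mathrm E_6/\mathrm F_4,\qquad \SU(2n)/\Sp(n)\ (n\geq2),\\
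\Gr_p(\BH^n)=\Sp(n)/(\Sp(p)\times\Sp(n-p))\quad(1\leq p<n).
\end{align*}
\end{proposition}

Each point $o\in N$ gives a Cartan decomposition $\fg=\fk_o\oplus\fp_o$ with $\fp_o\cong T_oN$. An invariant inner product on $\fg$ thus defines the metric of $N$. If this inner product is minus the Killing form, then $\Ric=\frac12$.

Let $\phi:S^2\to N$ be harmonic. We regard $\phi^*TN$ as the sub-bundle $\fp_\phi$ of $S^2\times\fg$, and $d\phi$ as a $\fg$-valued one-form $\alpha$. If $W$ is a unitary representation of $G$, then $D=d-\alpha$ is the connection on $S^2\times W$ induced by the canonical connection of $G\to G/K$. In particular, it restricts to the Levi-Civita connection on $\fp_\phi$, and
\begin{align}
I(X)=\int_{S^2}|DX|^2-|[\alpha,X]|^2.\label{indexform}
\end{align}
In a holomorphic coordinate $z$, write the action of $\alpha$ on $W$ as $A\,dz-A^*d\bar z$. Harmonicity of $\phi$ and flatness of $d=D+\alpha$ say that
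\begin{align}
D_{\bar z}A=0,\qquad D_zA^*=0,\qquad[D_z,D_{\bar z}]=[A,A^*].\label{structure}
\end{align}
We give $S^2\times W$ the holomorphic structure defined by $D_{\bar z}$ \cite{KM58}. Then $A\,dz$ is a holomorphic one-form with values in the endomorphism bundle. If $\phi$ is nonconstant and $W$ is nontrivial, it has only finitely many zeros.

Hermitian products are linear in the first slot, and linear maps carry the Hilbert--Schmidt norm.

\section{Spheres and the Exceptional Spaces}

In this section $\fg$ carries minus the Killing form, and $(Z_a)$ is an orthonormal basis. Let $W$ be a real orthogonal representation of $G$ with a nonzero $K$-fixed vector. Assume that the Casimir operator $-\sum_aZ_a^2$ acts on $W$ as a scalar $\nu\in(0,1)$. The isotropy representation is irreducible, so the orbit of a suitable multiple of the fixed vector gives an equivariant isometric immersion $\iota:N\to W$. It has constant length and satisfies $\Delta\iota=-\nu\iota$.

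We need the following examples. In each case $\nu=\la\omega,\omega+2\delta\ra$, where $\omega$ is the highest weight and $\delta$ is half the sum of the positive roots.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cccc}
$N$ & $S^n$ & $\BO P^2$ & $\mathrm E_6/\mathrm F_4$ & $\Gr_p(\BH^n)$\\\hline
$W$ & $\BR^{n+1}$ & $\BR^{26}$ & $\BC^{27}$ & traceless Hermitian matrices\\
$\nu$ & $\frac{n}{2(n-1)}$ & $\frac23$ & $\frac{13}{18}$ & $\frac n{n+1}$\\
$\nu^{-1}-1$ & $\frac{n-2}n$ & $\frac12$ & $\frac5{13}$ & $\frac1n$
\end{tabular}
\end{center}

\begin{proposition}\label{averaging}
Let $\phi:S^d\to N$ be a nonconstant harmonic map. Put $u=\iota\circ\phi$, let $\bar u$ be its mean, and let $y=u-\bar u$. Then $\mu(\phi)<0$ and
\begin{align}
(1-\nu)\int_{S^d}|dy|^2\leq|\mu(\phi)|\int_{S^d}\Big(\nu|y|^2-\sum_{Z\in\fk_\phi}|Z\bar u|^2\Big),\label{avgineq}
\end{align}
where the sum at $x$ runs over an orthonormal basis of $\fk_{\phi(x)}$. In particular, $\mu(\phi)\leq-d(\nu^{-1}-1)$.
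\end{proposition}

\begin{proof}
Let $X$ run over an orthonormal basis of $W$, and let $X^\top$ be its component tangent to $N$. For a tangent vector $\xi$, the Gauss equation and $\Delta\iota=-\nu\iota$ give
\begin{align*}
\sum_X|\nabla_\xi X^\top|^2=|\II(\xi,\cdot)|^2=\la\II(\xi,\xi),-\nu\iota\ra-\Ric(\xi,\xi)=(\nu-\tfrac12)|\xi|^2.
\end{align*}
The curvature terms of $I$ add up to the Ricci curvature. Hence
\begin{align*}
\sum_XI(X^\top\circ\phi)=(\nu-1)\int_{S^d}|d\phi|^2=(\nu-1)\int_{S^d}|dy|^2<0.
\end{align*}

The map $Z\mapsto Zu(x)$ vanishes on $\fk_{\phi(x)}$ and is an isometry from $\fp_{\phi(x)}$ onto the tangent space. Thus $X^\top\circ\phi=\sum_a\la Z_au,X\ra Z_au$. Define
\begin{align*}
V_X=X^\top\circ\phi-\sum_a\la Z_a\bar u,X\ra Z_au=\sum_a\la Z_ay,X\ra Z_au.
\end{align*}
The subtracted term is a Killing field along $\phi$. It is therefore a Jacobi field, and $I(V_X)=I(X^\top\circ\phi)$. Computing at each point in a basis adapted to $\fk_\phi\oplus\fp_\phi$, we find
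\begin{align*}
\sum_X|V_X|^2=\sum_{Z\in\fp_\phi}|Zy|^2=\nu|y|^2-\sum_{Z\in\fk_\phi}|Z\bar u|^2.
\end{align*}
Summing \eqref{rayleigh} over the $V_X$ proves \eqref{avgineq}. The last claim follows from the Poincar\'e inequality $\int|dy|^2\geq d\int|y|^2$.
\end{proof}

Two borderline cases will be needed for Theorem \ref{higherthm}.

\begin{lemma}\label{planes}
Let $\phi$ be a nonconstant harmonic map.
\begin{enumerate}
\item If $\phi:S^3\to\BH P^2$, then $\mu(\phi)<-1$.
\item If $\phi:S^4\to\BO P^2$, then $\mu(\phi)\leq-\frac{12}5$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $W$ is the space of traceless Hermitian $3\times3$ matrices, and $\iota$ sends a rank one projection $P$ to a fixed multiple of $P-\frac13$. Since \eqref{avgineq} is homogeneous in $u$, we may rescale so that $|u|=1$. Two projections have nonnegative inner product, so
\begin{align}
\la u(x),u(x')\ra\geq-\tfrac12\qquad\text{for all }x,x'.\label{angle}
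\end{align}

(1) Proposition \ref{averaging} gives $\mu(\phi)\leq-1$. Suppose that equality holds. Then $y$ is linear, and $\fk_{\phi(x)}$ annihilates $\bar u$ for every $x$. The only vectors annihilated by $\fk_{\phi(x)}$ are the multiples of $u(x)$. Since $u$ is continuous and nonconstant, $\bar u=0$. But then $u(-x)=-u(x)$, contrary to \eqref{angle}.

(2) Under $\fk_{\phi(x)}\cong\mathfrak{so}(9)$, the orthogonal complement of $u(x)$ is the sum of the vector and spin representations. In our normalization the Casimir operator of $\fk_{\phi(x)}$ acts on these by $\frac8{18}$ and $\frac9{18}$. Hence
\begin{align*}
\sum_{Z\in\fk_\phi}|Z\bar u|^2\geq\tfrac49\big(|\bar u|^2-\la\bar u,u\ra^2\big).
\end{align*}
Split $y=y_-+y_+$ into its odd and even parts, and set $a=\fint|y_-|^2$ and $b=\fint|y_+|^2$. Then $|\bar u|^2=1-a-b$. By \eqref{angle} we have $|y_-|^2\leq\frac34$, and so $a\leq\frac34$. The odd part of the equation $|u|^2=1$ reads $\la\bar u,y_-\ra=-\la y_+,y_-\ra$. Therefore
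\begin{align*}
\fint\big(|\bar u|^2-\la\bar u,u\ra^2\big)&=|\bar u|^2(a+b)-\fint\la\bar u,y_+\ra^2-\fint\la y_+,y_-\ra^2\\
&\geq(1-a-b)a-\tfrac34b\geq\tfrac14a-\tfrac32b.
\end{align*}
The first two nonzero eigenvalues of $S^4$ are $4$ and $10$, so $\fint|dy|^2\geq4a+10b$. Now \eqref{avgineq} gives $\frac43a+\frac{10}3b\leq|\mu(\phi)|(\frac59a+\frac43b)$, and thus $|\mu(\phi)|\geq\frac{12}5$.
\end{proof}

\section{The Spaces $\SU(2n)/\Sp(n)$}

\begin{proposition}\label{AII}
If $\phi:S^2\to\SU(2n)/\Sp(n)$ is a nonconstant harmonic map, then $\mu(\phi)\leq-\frac n{n-1}$.
\end{proposition}

\begin{proof}
Use the trace norm on $\fg$, and let $E=S^2\times\BC^{2n}$ with the connection $D$. This bundle has a parallel quaternionic structure $\sj$, that is, an antiunitary map with $\sj^2=-1$. The bundle $\fp_\phi$ consists of the endomorphisms $iH$, where $H$ is traceless, Hermitian and commutes with $\sj$. For any Hermitian $H$ commuting with $\sj$ and any $e\in E$,
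\begin{align}
\la He,\sj e\ra=\la\sj^2e,\sj He\ra=-\la He,\sj e\ra=0.\label{kramers}
\end{align}

By Grothendieck's theorem \cite{Gro57}, $E\cong\bigoplus\mathcal O(d_i)$ with $d_1\geq\dots\geq d_{2n}$ and $\sum d_i=0$. The form $A\,dz$ is a nonzero holomorphic section of $\operatorname{End}E\otimes\mathcal O(-2)$. So $E$ is not holomorphically trivial, and $d_1\geq1$. Let $L\cong\mathcal O(d_1)$ be the first summand. Then $AL=0$, because $L^{-1}\otimes E\otimes\mathcal O(-2)$ has no nonzero holomorphic sections.

Let $P$ be the orthogonal projection onto $L$, let $e$ be a local unit section of $L$, and put $B=(1-P)D_ze$. With respect to the metric $|dz|^2$ we have $|DP|^2=4|B|^2$ and $|[\alpha,P]|^2=4|A^*e|^2$. By \eqref{structure} and the Gauss equation, the $z\bar z$-component of the curvature of $L$ is $|A^*e|^2-|B|^2$. Its integral is $\pi d_1$. By conformal invariance,
\begin{align}
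\int_{S^2}|DP|^2-|[\alpha,P]|^2=-4\pi d_1.\label{chernweil}
\end{align}

Let $P'$ be the projection onto $\sj L$, which is orthogonal to $L$, and let $P''=1-P-P'$. The field $X=i(P+P'-\frac1n)$ is a section of $\fp_\phi$ with $|X|^2=2-\frac2n$. Using the symmetry $\sj$, we compute
\begin{align*}
|DX|^2&=4|P''(DP)P|^2\leq4|(1-P)(DP)P|^2=2|DP|^2,\\
|[\alpha,X]|^2&=4|P''\alpha P|^2=4|(1-P)\alpha P|^2=2|[\alpha,P]|^2.
\end{align*}
In the second line we used $P'\alpha P=0$, which follows from \eqref{kramers}. By \eqref{indexform} and \eqref{chernweil}, $I(X)\leq-8\pi$. Since $\int|X|^2=8\pi(1-\frac1n)$, we are done.
\end{proof}

\section{Fourier Coefficients of the Extended Solution}\label{fouriersection}

In this section and the next two, $\phi:S^2\to\Gr_p(\BH^n)$ is a nonconstant harmonic map. We write $\BH^n=\BC^{2n}$, with its constant quaternionic structure $\sj$. The map $\phi$ is an orthogonal splitting
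\begin{align*}
S^2\times\BC^{2n}=E\oplus F
\end{align*}
into $\sj$-invariant sub-bundles of complex ranks $2p$ and $2n-2p$. Let $\Pi_x$ be the projection onto $E_x$, and let $\Pi_x^\perp=1-\Pi_x$. The connection $D$ preserves $E$ and $F$, while $\alpha$ exchanges them. Both commute with $\sj$.

Fix a point $w\in S^2$ and a stereographic coordinate $z$ with $z(w)=0$. By \eqref{structure}, the connections
\begin{align*}
D+\zeta A\,dz-\zeta^{-1}A^*d\bar z,\qquad|\zeta|=1,
\end{align*}
are flat \cite{Uhl89}. They are $\Sp(n)$-connections, since $\zeta A\,dz-\zeta^{-1}A^*d\bar z$ is a real linear combination of $\alpha$ and $*\alpha$. Let $T(x,\zeta)\in\Sp(n)$ be the parallel transport from $w$ to $x$. It is smooth on $S^2\times S^1$, and $T(w,\zeta)=T(x,1)=1$. Expand
\begin{align*}
T(x,\zeta)=\sum_{k\in\BZ}T_k(x)\zeta^k.
\end{align*}
The $T_k$ and all their derivatives decay faster than any power of $|k|$. Thus every series below may be differentiated term by term. We regard $T_k$ as a linear map from the fixed space $\BC^{2n}$ to sections of $E\oplus F$. Comparing coefficients in the equation for parallel transport gives
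\begin{align}
D_zT_k=-AT_{k-1},\qquad D_{\bar z}T_k=A^*T_{k+1}.\label{recursion}
\end{align}

There are two symmetries. Since $T$ commutes with $\sj$, we have $\sj T_k\sj^{-1}=T_{-k}$. The reflection $\theta_x=2\Pi_x-1$ is $D$-parallel and anticommutes with $\alpha$, so $\theta_xT(x,\zeta)\theta_w=T(x,-\zeta)$. It follows that
\begin{align}
\sum_{k\text{ odd}}T_k(x)\zeta^k=\Pi_xT(x,\zeta)\Pi_w^\perp+\Pi_x^\perp T(x,\zeta)\Pi_w.\label{oddpart}
\end{align}
In particular, for odd $k$ the map $T_k(x)$ sends $F_w$ to $E_x$ and $E_w$ to $F_x$.

\begin{definition}[The Two Families]
Let $s$ be the family of sections $T_ke$ of $E$, where $k=1,3,5,\dots$ and $e$ runs over an orthonormal basis of $F_w$. Let $t$ be the family of sections of $F$ obtained in the same way from an orthonormal basis of $E_w$. We view $s$ and $t$ as smooth sections of $E\otimes\ell^2$ and $F\otimes\ell^2$.
\end{definition}

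For a real function $f$, define the real one-form $d^cf$ by $i\,d^cf=\p f-\bar\p f$. A dot denotes the inner product of one-forms, extended complex bilinearly. Note that $d^cf\cdot d^ch=df\cdot dh$.

\begin{lemma}\label{families}
The families $s$ and $t$ have the following properties.
\begin{enumerate}
\item $|s|^2=|t|^2$ everywhere. This function, which we call $\rho$, is positive almost everywhere.
\item $|Ds|^2-|\alpha s|^2=|Dt|^2-|\alpha t|^2=\frac12\Delta\rho$.
\item There are smooth functions $Q_s,Q_t\geq0$, vanishing to fourth order at $w$, such that
\begin{align*}
\la Ds,s\ra=\tfrac12d\rho+i\beta_s,\quad\beta_s=\tfrac12d^c(\rho+2Q_s),\qquad
\la Dt,t\ra=\tfrac12d\rho+i\beta_t,\quad\beta_t=\tfrac12d^c(\rho+2Q_t).
\end{align*}
\item In smooth frames near $w$, we have $s=zs_0+O(|z|^2)$ and $t=zt_0+O(|z|^2)$ with $s_0,t_0$ constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\sj$ preserves $E_w$ and $F_w$, the restrictions of $T_k$ and $T_{-k}$ to either space have the same norm. By \eqref{oddpart} and Parseval's identity,
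\begin{align*}
|s|^2=\frac12\fint_{S^1}|\Pi_xT\Pi_w^\perp|^2,\qquad|t|^2=\frac12\fint_{S^1}|\Pi_x^\perp T\Pi_w|^2.
\end{align*}
Since $T$ is unitary, both integrands equal $2p-|\Pi_xT\Pi_w|^2$. So $|s|^2=|t|^2$.

If $\rho(x)=0$, then taking $\zeta=1$ shows that $\Pi_x^\perp\Pi_w=0$, that is, $\phi(x)=\phi(w)$. Now $d\phi$ vanishes almost everywhere on $\phi^{-1}(\phi(w))$, and $d\phi$ has only finitely many zeros. Hence this set has measure zero.

(2) By \eqref{structure} and \eqref{recursion}, $D_{\bar z}D_zT_k=-AA^*T_k$ and $D_zD_{\bar z}T_k=-A^*AT_k$. Each component $\sigma$ of $s$ or $t$ therefore satisfies
\begin{align*}
\p_z\p_{\bar z}|\sigma|^2=|D_z\sigma|^2+|D_{\bar z}\sigma|^2-|A\sigma|^2-|A^*\sigma|^2.
\end{align*}
This says that $\frac12\Delta|\sigma|^2=|D\sigma|^2-|\alpha\sigma|^2$. Now sum over the components.

(4) We have $T_0(w)=1$ and $T_k(w)=0$ for $k\neq0$. By \eqref{recursion}, $D_{\bar z}T_k(w)=0$ for all $k\geq1$, which proves (4). We also see that $D_zT_k(w)=0$ for $k\geq2$. So $T_k$ vanishes to second order at $w$ when $k\geq2$.

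(3) We treat $s$, the case of $t$ being identical. Restrict all the $T_k$ to $F_w$, and set
\begin{align*}
m_k=\la D_zT_k,T_k\ra=-\la AT_{k-1},T_k\ra,\qquad R_k=\sum_{l\geq k}|T_l|^2.
\end{align*}
By \eqref{recursion}, $\la T_k,D_{\bar z}T_k\ra=\la AT_k,T_{k+1}\ra=-m_{k+1}$. Thus $\p_z|T_k|^2=m_k-m_{k+1}$, and summing gives $m_k=\p_zR_k$. Consequently
\begin{align*}
\la DT_k,T_k\ra=\p R_k-\bar\p R_{k+1}=\tfrac12d|T_k|^2+\tfrac i2d^c\big(|T_k|^2+2R_{k+1}\big).
\end{align*}
Sum over odd $k\geq1$. We obtain (3) with
\begin{align*}
Q_s=R_2+R_4+R_6+\dots=\sum_{l\geq2}\lfloor l/2\rfloor\,|T_l|^2.
\end{align*}
This is nonnegative, and it vanishes to fourth order at $w$ by the proof of (4).
\end{proof}

\section{Constructing the Variations}

We first write the second variation in terms of $E$ and $F$. As representations of $\Sp(n)$, we have $\fg\otimes\BC\cong\Sym^2\BC^{2n}$, and we choose the scale of the metric so that this isomorphism is unitary. Then $E\otimes F$ is identified with $\fp_\phi\otimes\BC$ by the parallel isometry
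\begin{align*}
\sigma\otimes\tau\mapsto\sigma\tau=\tfrac1{\sqrt2}(\sigma\otimes\tau+\tau\otimes\sigma).
\end{align*}
For any two vectors, $|\sigma\tau|^2=|\sigma|^2|\tau|^2+|\la\sigma,\tau\ra|^2$. Now let $\sigma\in E$ and $\tau\in F$. For a real tangent vector $\xi$, we have $[\alpha(\xi),\sigma\tau]=(\alpha(\xi)\sigma)\tau+\sigma(\alpha(\xi)\tau)$. The two terms lie in the orthogonal bundles $\Sym^2F$ and $\Sym^2E$. Hence
\begin{align}
|[\alpha,\sigma\tau]|^2\geq|\alpha\sigma|^2|\tau|^2+|\sigma|^2|\alpha\tau|^2.\label{symineq}
\end{align}
This inequality reverses for real Grassmannians, where $\Lambda^2$ takes the place of $\Sym^2$.

For a section $V$ of $E\otimes F\otimes\ell^2$, define the density
\begin{align*}
\mathcal E(V)=|DV|^2-|(\alpha\otimes1)V|^2-|(1\otimes\alpha)V|^2.
\end{align*}
Suppose that $V$ is Lipschitz and that each of its components in $E\otimes F$ is a decomposable tensor at every point. Summing \eqref{rayleigh} over the components, and using \eqref{indexform} and \eqref{symineq}, we obtain
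\begin{align}
\mu(\phi)\int_{S^2}|V|^2\leq\int_{S^2}\mathcal E(V).\label{testineq}
\end{align}

To cancel the zeros of $s$ and $t$ at $w$, we use the functions
\begin{align*}
v=1+|z|^{-2},\qquad\Psi=(z^{-2},\sqrt2\,z^{-1},1).
\end{align*}
They are smooth on $S^2\setminus\{w\}$, where $\Psi$ is holomorphic and $|\Psi|=v$. In the round metric $4|dz|^2/(1+|z|^2)^2$, one computes
\begin{align}
\Delta v=v^2,\qquad|dv|^2=v^3-v^2.\label{videntities}
\end{align}
Since $\Psi$ is holomorphic, we also have
\begin{align}
\la d\Psi,\Psi\ra=\p(v^2)=v(dv+i\,d^cv),\qquad|d\Psi|^2=\tfrac12\Delta(v^2)=v^3+|dv|^2.\label{psiidentities}
\end{align}

\begin{definition}[The Variations]
Let $\sj t$ be the family obtained by applying $\sj$ to each component of $t$. Set
\begin{align*}
U^+=v\,s\otimes\sj t,\qquad U^-=\Psi\otimes s\otimes t,\qquad h=v\rho,\qquad Q=Q_s+Q_t.
\end{align*}
\end{definition}

Thus $U^\pm$ are families of decomposable sections of $E\otimes F$, and $|U^+|=|U^-|=h$. By Lemma \ref{families}(4), the smooth sections $s\otimes\sj t$ and $s\otimes t$ agree to second order at $w$ with constant multiples of $|z|^2$ and $z^2$, respectively. Likewise $\rho=|s_0|^2|z|^2+O(|z|^3)$. It follows that $U^+$, $U^-$ and $h$ extend to Lipschitz objects on all of $S^2$.

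\begin{lemma}\label{keyidentity}
On $S^2\setminus\{w\}$,
\begin{align*}
\mathcal E(U^+)+\mathcal E(U^-)=2h\Delta h+|dh|^2-h^2+2h\,dv\cdot dQ.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{families},
\begin{align*}
\mathcal E(s\otimes t)&=\rho\big(|Ds|^2-|\alpha s|^2\big)+\rho\big(|Dt|^2-|\alpha t|^2\big)+2\operatorname{Re}\big(\la Ds,s\ra\cdot\la t,Dt\ra\big)\\
&=\rho\Delta\rho+\tfrac12|d\rho|^2+2\beta_s\cdot\beta_t.
\end{align*}
The map $\sj$ is antiunitary and commutes with $D$ and $\alpha$. So replacing $t$ by $\sj t$ only changes the sign of $\beta_t$. The term $\beta_s\cdot\beta_t$ therefore cancels in the sum:
\begin{align}
\mathcal E(s\otimes\sj t)+\mathcal E(s\otimes t)=2\rho\Delta\rho+|d\rho|^2.\label{cancel}
\end{align}

Next we include the multipliers. We have
\begin{align*}
\mathcal E(U^+)=v^2\mathcal E(s\otimes\sj t)+\rho^2|dv|^2+2v\rho\,dv\cdot d\rho.
\end{align*}
Lemma \ref{families}(3) gives $\la D(s\otimes t),s\otimes t\ra=\rho\,(d\rho+i\,d^c(\rho+Q))$. Hence, by \eqref{psiidentities},
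\begin{align*}
\mathcal E(U^-)&=v^2\mathcal E(s\otimes t)+\rho^2|d\Psi|^2+2\operatorname{Re}\big(\la d\Psi,\Psi\ra\cdot\la s\otimes t,D(s\otimes t)\ra\big)\\
&=v^2\mathcal E(s\otimes t)+\rho^2(v^3+|dv|^2)+2v\rho\,dv\cdot(2d\rho+dQ).
\end{align*}
Adding these and using \eqref{cancel}, we get
\begin{align*}
\mathcal E(U^+)+\mathcal E(U^-)=v^2(2\rho\Delta\rho+|d\rho|^2)+6v\rho\,dv\cdot d\rho+\rho^2(v^3+2|dv|^2)+2h\,dv\cdot dQ.
\end{align*}
On the other hand, $h=v\rho$ and $\Delta v=v^2$ give
\begin{align*}
2h\Delta h+|dh|^2=v^2(2\rho\Delta\rho+|d\rho|^2)+6v\rho\,dv\cdot d\rho+\rho^2(2v^3+|dv|^2).
\end{align*}
The lemma follows, since $\rho^2(|dv|^2-v^3)=-h^2$ by \eqref{videntities}.
\end{proof}

\section{The Variations Fail Cone Stability}\label{failsection}

\begin{proposition}\label{CII}
If $\phi:S^2\to\Gr_p(\BH^n)$ is a nonconstant harmonic map, then $\mu(\phi)\leq-\frac12$.
\end{proposition}

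\begin{proof}
Let $\varepsilon>0$ and $f=(h+\varepsilon)^{-1/2}$. Since $f$ is real and $|U^\pm|=h$,
\begin{align*}
\mathcal E(fU^\pm)=f^2\mathcal E(U^\pm)+h^2|df|^2+2fh\,df\cdot dh.
\end{align*}
By Lemma \ref{keyidentity}, away from $w$ we have
\begin{align*}
\mathcal E(fU^+)+\mathcal E(fU^-)=\operatorname{div}(2f^2h\nabla h)-f^2|dh|^2+2h^2|df|^2-f^2h^2+2f^2h\,dv\cdot dQ.
\end{align*}
Our choice of $f$ gives
\begin{align*}
2h^2|df|^2=\frac{h^2}{2(h+\varepsilon)^3}|dh|^2\leq\tfrac12f^2|dh|^2,
\end{align*}
so the second and third terms have nonpositive sum. The vector field $f^2h\nabla h$ is bounded. Hence the integral of its divergence over the complement of a small disc about $w$ tends to zero with the radius. Applying \eqref{testineq} to the Lipschitz families $fU^\pm$ and adding, we obtain
\begin{align}
2\mu(\phi)\int_{S^2}\frac{h^2}{h+\varepsilon}\leq-\int_{S^2}\frac{h^2}{h+\varepsilon}+2\int_{S^2}\frac h{h+\varepsilon}\,dv\cdot dQ.\label{epsineq}
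\end{align}

Near $w$ we have $|dv|=O(|z|^{-3})$, $Q=O(|z|^4)$ and $|dQ|=O(|z|^3)$. So $dv\cdot dQ$ is bounded, and we may integrate by parts with no contribution from $w$:
\begin{align*}
\int_{S^2}dv\cdot dQ=-\int_{S^2}Q\Delta v=-\int_{S^2}v^2Q\leq0.
\end{align*}
By Lemma \ref{families}(1), $h>0$ almost everywhere. Letting $\varepsilon\to0$ in \eqref{epsineq}, dominated convergence gives
\begin{align*}
2\mu(\phi)\int_{S^2}h\leq-\int_{S^2}h-2\int_{S^2}v^2Q\leq-\int_{S^2}h.
\end{align*}
Since $\int h>0$, this proves the proposition.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{gapthm}]
The universal cover of $N$ is a Riemannian product $N_0\times N_1\times\dots\times N_r$. Here $N_0$ is simply connected with nonpositive curvature, and the other factors are irreducible symmetric spaces of compact type. All of them have $\pi_2=0$.

Lift $\phi$ to a harmonic map $(\phi_0,\dots,\phi_r)$. The map $\phi_0$ is constant, so some $\phi_i$ with $i\geq1$ is nonconstant. The Jacobi operator splits along the factors, and hence $\mu(\phi)\leq\mu(\phi_i)$. We now go through the list in Proposition \ref{list}.
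\begin{itemize}
\item If $N_i$ is a Lie group, then $\mu(\phi_i)\leq-1$ by Theorem \ref{groupthm}.
\item If $N_i$ is $S^n$ with $n\geq4$ or $\BO P^2$, then $\mu(\phi_i)\leq-1$ by Proposition \ref{averaging}.
\item If $N_i=\mathrm E_6/\mathrm F_4$, then $\mu(\phi_i)\leq-\frac{10}{13}$ by the same proposition.
\item If $N_i=\SU(2n)/\Sp(n)$, then $\mu(\phi_i)<-1$ by Proposition \ref{AII}.
\item If $N_i=\Gr_p(\BH^n)$, then $\mu(\phi_i)\leq-\frac12$ by Proposition \ref{CII}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(1) By Theorem \ref{gapthm} and Proposition \ref{coneprop}, a nonconstant harmonic map $S^2\to N$ is neither stable nor cone stable. Apply Theorem \ref{hsu} with $\ell=2$.

(2) More generally, suppose that $\pi_k(N)\neq0$ for some $k\geq2$. Choose a smooth map $S^k\to N$ which is not null-homotopic. Its homogeneous extension to the ball $B^{k+1}$ has finite energy, so there is a minimizer $u$ with these boundary values. By \cite{SU83}, $u$ is smooth near the boundary. It cannot be continuous on the closed ball, so it has an interior singular point.

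For $m\geq k+1$, the map $(x,x')\mapsto u(x)$ on the product of $B^{k+1}$ with a flat torus of dimension $m-k-1$ is again minimizing, as one sees slice by slice. Its singular set has codimension at most $k+1$. For $k=2$ the codimension is exactly three, by \cite{SU82}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higherthm}]
Theorem \ref{gapthm} excludes nonconstant stable and cone stable two-spheres. A nonconstant harmonic map from $S^3$ has $\mu\leq-\frac32$ if the target is $\BO P^2$, and $\mu\leq-\frac{15}{13}$ if it is $\mathrm E_6/\mathrm F_4$, by Proposition \ref{averaging}. It has $\mu<-1$ if the target is $\BH P^2$, by Lemma \ref{planes}. The same lemma gives $\mu<-\frac94$ for nonconstant harmonic maps $S^4\to\BO P^2$. By Proposition \ref{coneprop}, none of these maps is cone stable, and Theorem \ref{hsu} applies.

Finally, every quaternionic Grassmannian has $\pi_4\cong\BZ$. The construction in the previous proof, with $k=4$, shows that the codimension cannot be improved beyond five for any of them.
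\end{proof}

\begin{proof}[Proof of Corollary \ref{existence}]
We use \cite[Theorem 1.1]{KS24}. Suppose that $N$ has no nonconstant stable harmonic two-sphere, that every stable $0$-homogeneous harmonic map $\BR^3\to N$ is constant, and that $\pi_l(N)\neq0$ for some $l\geq3$. That theorem then gives a nonconstant stationary harmonic map from any closed manifold of dimension at least three into $N$, smooth away from a set of codimension at least four.

The link of a $0$-homogeneous harmonic map on $\BR^3$ is smooth by \cite{Hel91}. So the first two hypotheses follow from Theorem \ref{gapthm} and Proposition \ref{coneprop}. The third holds because the universal cover of $N$ is a closed manifold, hence is not contractible, and $\pi_2(N)=0$.
\end{proof}

\begin{remark}\label{cylinder}
Local symmetry cannot be omitted from Theorem \ref{mainthm}(1). Give $S^3$ a metric containing an isometric copy of $S^2\times(-1,1)$. The map $x\mapsto x/|x|$ from $B^3$ to $S^2$ is minimizing \cite{BCL86}, and the second variation in the flat direction is nonnegative. So $x\mapsto(x/|x|,0)$ is a stable stationary harmonic map into this $S^3$ with a singularity of codimension three.
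\end{remark}

\end{document}
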